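\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Algebras of type $p$]{A functional equation for graded Lie algebras of maximal class of type $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iusa, Mattarei and Scarbolo determined the values $\ell>4p$ that the first constituent length can take in a graded Lie algebra of maximal class of type $p$, in odd characteristic $p$. We give a short proof of their theorem. Anticommutativity makes a certain Laurent series invariant under $x\mapsto 1-x$, and the powers of $p$ then come from a logarithmic derivative. The same formalism gives a complete proof, for odd $p$, of the classification which they announced.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

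An infinite-dimensional, residually nilpotent Lie algebra $L$ has \emph{maximal class} when $\dim(L/L^i)=i$ for all $i>1$. Suppose that $L=\bigoplus_{i\ge1}L_i$ is also graded. If $L_1$ generates $L$ then $L$ is an \emph{algebra of type $1$}, and it is \emph{uncovered} if some $z\in L_1$ satisfies $[L_i,z]=L_{i+1}$ for all $i$. In positive characteristic these algebras are numerous, and their classification took the papers~\cite{CMN,CN,Ju}.

For $n>1$, an \emph{algebra of type $n$} has one-dimensional components in degree $1$ and in all degrees $i\ge n$, has no others, and satisfies $[L_i,L_1]=L_{i+1}$ for $i\ge n$. For example, in an uncovered algebra of type $1$, the element $z$ and the component of degree $n$ generate one. Algebras of type $2$ were classified by Shalev and Zelmanov~\cite{ShZe} in characteristic zero, and by Caranti and Vaughan-Lee~\cite{CVL00,CVL03} in positive characteristic.

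Throughout this paper $L$ is an algebra of type $p$ over a field $F$ of odd characteristic $p$. Choose $z$ spanning $L_1$ and $e_p$ spanning $L_p$, and put $e_{i+1}=[e_i,z]$. The \emph{sequence} $(\beta_i)_{i>p}$ of $L$ is defined by $[e_i,e_p]=\beta_ie_{i+p}$. It determines $L$, and rescaling $e_p$ rescales it. If we adjoin to $L$ the derivation $(\ad z)^p$ and replace $e_p$ with $e_p+\delta(\ad z)^p$, where $\delta\in F$, we obtain an algebra of type $p$ with sequence $(\beta_i+\delta)_{i>p}$ and with the same $L^2$. This is called a \emph{translate} of $L$, and the construction comes from~\cite{CVL03}.

Let $\mathcal E$ be the family of algebras whose sequence is given by
\begin{equation}\label{eq:E}
\beta_{q+m-j}=1-\binom jm,\qquad \beta_{rq+m-j}=1\qquad(0\le j<p,\ r\ge2),
\end{equation}
with all other entries zero, for some power $q>p$ of $p$ and some $0<m<p-1$. They are constructed in~\cite[Section~10]{IMS}, with the opposite sign for $e_p$, but we will not need their existence.

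\begin{thm}\label{thm:classification}
Suppose $(L^2)^2\subseteq L^{3p+3}$. Then some translate of $L$ is a graded subalgebra of an uncovered algebra of type $1$, or belongs to $\mathcal E$.
\end{thm}

This is the classification announced in~\cite[Theorem~1]{IMS}, on the basis of Scarbolo's thesis~\cite{Sca}. Its hypothesis is invariant under translation, so both alternatives have to be read up to translation. The announced statement also includes $p=2$. That case is the earlier theorem of~\cite{CVL03}, and we do not reprove it.

The principal theorem proved in~\cite{IMS} concerns the \emph{first constituent length} $\ell$, which is defined by the condition that $\beta_{\ell-p+1}$ is the earliest nonzero entry of the sequence.

\begin{thm}\label{thm:length}
If $\ell$ is finite and $\ell>4p$, then $\ell$ is even, and there is a power $q$ of $p$ such that either $\ell=2q$ or $q<\ell\le q+p$.
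\end{thm}

Our first aim is a short proof of Theorem~\ref{thm:length}. The proof in~\cite{IMS}, which already simplifies that of~\cite{Sca}, has two long parts. One determines when a range of coefficients of $(x-1)^kg(x)$ can vanish, by cases on $k$ modulo $p$. The other removes some spurious values of $\ell$, by first locating the second constituent through separate calculations for two parities. The version for type $n<p$ in~\cite{MU} follows the same scheme and is longer.

We keep the two-step plan, and the idea from~\cite{Mat,IMS} of recording the first constituent as a polynomial, but we replace both steps. The generating function of the sequence satisfies $G(1-x)=G(x)$, which is a form of the familiar equation for sequences invariant under the binomial transform~\cite{Sun}. Consequently a certain rational function is very close to $1$ at infinity, and a degree count shows that its logarithmic derivative vanishes. This is the device behind the Mason--Stothers theorem~\cite{Sto,Mas}. The spurious values are then removed by one two-term recurrence.

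The same formalism shortens the proof of~\cite[Theorem~3]{IMS}, which reads as follows.

\begin{thm}\label{thm:2q}
If $\ell=2q$ for a power $q>p$ of $p$, then $L$ is a graded subalgebra of an uncovered algebra of type $1$.
\end{thm}

Section~\ref{sec:sequence} sets up the generating function, and Section~\ref{sec:length} proves Theorem~\ref{thm:length}. A reader interested only in that theorem may stop there. Section~\ref{sec:2q} proves Theorem~\ref{thm:2q}. Section~\ref{sec:rest} treats the range $q<\ell\le q+p$, which was deferred in~\cite{IMS}, and completes the proof of Theorem~\ref{thm:classification}. No proof relies on a result from the papers cited.

\section{The sequence and its constituents}\label{sec:sequence}

We work with Laurent series in $x^{-1}$ over $F$. We write $[x^k]f$ for a coefficient, $O(x^k)$ for a series of degree at most $k$, and
\[
X=1-x.
\]
For $i,j\ge p$ define $c_{i,j}$ by $[e_i,e_j]=c_{i,j}e_{i+j}$. Set $\beta_p=0$ and $B=\sum_{i\ge p}\beta_ix^{-i}$. Because $\ad z$ is a derivation we have
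\begin{equation}\label{eq:pascal}
c_{i,j}=c_{i+1,j}+c_{i,j+1},
\end{equation}
and hence, by induction on $k$,
\begin{equation}\label{eq:c}
c_{i,p+k}=\sum_{v=0}^k(-1)^v\binom kv\beta_{i+v}=[x^{-i}]X^kB.
\end{equation}
Thus $c_{i,j}$ involves only $\beta_i,\dots,\beta_{i+j-p}$, which we call its \emph{window}. The Jacobi identity for $e_i,e_j,e_p$ reads
\begin{equation}\label{eq:jacobi}
\beta_{i+j}\,c_{i,j}=\beta_i\,c_{i+p,j}+\beta_j\,c_{i,j+p}.
\end{equation}

\begin{lemma}\label{lem:symmetry}
The series $G(x)=x^{p-1}B$ satisfies $G(1-x)=G(x)$. If $G\ne0$, then $\ell$ is even and infinitely many $\beta_i$ are nonzero.
\end{lemma}

\begin{proof}
We have $G(x)=\sum_{v\ge0}\beta_{p+v}x^{-v-1}$ and $X^{-v-1}=(-1)^{v+1}\sum_k\binom kvx^{-k-1}$. By Equation~\eqref{eq:c}, the coefficient of $x^{-k-1}$ in $G(1-x)$ is $-c_{p,p+k}=\beta_{p+k}$, as required. If $G\neq0$, comparing leading terms shows that its degree $2p-2-\ell$ is even. Also, $G$ is not a polynomial in $x^{-1}$, since it would then have a pole at $0$ but none at $1$.
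\end{proof}

Assume from now on that the sequence is nonzero. Put $a_1=\ell-p+1$, and let $a_{r+1}$ be the least index $i\ge a_r+p$ with $\beta_i\ne0$. The $r$th \emph{constituent} is the block of the sequence which follows the previous constituent and ends at index $a_r+p-1$. The constituent lengths are $\ell_1=\ell$ and $\ell_{r+1}=a_{r+1}-a_r\ge p$. Let $t_r$ be the index of the last nonzero entry in the $r$th constituent, so that
\[
B=\sum_{r\ge1}B_r,\qquad B_r=\sum_{i=a_r}^{t_r}\beta_ix^{-i},\qquad t_r-a_r\le p-1.
\]
The next bound and its proof are those of~\cite[Lemma~10]{IMS}; see also~\cite{Mat}.

\begin{lemma}\label{lem:half}
We have $\ell_r\ge\ell/2$ for all $r$.
\end{lemma}

\begin{proof}
Suppose that $\ell_r\ge\ell/2$ but $j=\ell_{r+1}<\ell/2$, and put $i=a_r+p-j-1$. Since $j<\ell_r$, the entries $\beta_i,\dots,\beta_{a_r-1}$ vanish, whence $c_{i,j}=0$ and $c_{i,j+1}=\pm\beta_{a_r}$. Also $c_{j+1,j}=0$, because $2j+1-p<a_1$. Therefore
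\[
0=[e_i,[e_{j+1},e_j]]=\pm\beta_{a_r}[e_{a_r+p},e_j].
\]
This contradicts $c_{a_r+p,j}=\pm\beta_{a_{r+1}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:length}}\label{sec:length}

Assume $\ell>4p$, so that $\ell_2>2p$ by Lemma~\ref{lem:half}.

\subsection{A logarithmic derivative}
Write $B_1=x^{-t_1}X^bh(x)$, where $h$ is a polynomial of degree $d$ with $h(0)h(1)\ne0$. Thus $b+d=t_1-a_1\le p-1$. Putting $m=p-1-b$ and $M=t_1-m>0$, we have
\[
0\le d\le m\le p-1,\qquad \ell=M+2m-d,
\]
and
\[
G(x)=x^{-M}(xX)^bh(x)\bigl(1+O(x^{-\ell_2})\bigr).
\]
Now Lemma~\ref{lem:symmetry} gives
\begin{equation}\label{eq:R}
R:=\Bigl(\frac Xx\Bigr)^M\frac{h(x)}{h(X)}=1+O(x^{-\ell_2}).
\end{equation}
Hence $R'/R=O(x^{-\ell_2-1})$. The product of $R'/R$ with $xXh(x)h(X)$ is a polynomial, and its degree is at most $2d+2-\ell_2-1<0$. Therefore $R'/R=0$.

Taking residues, the order of $R$ at each point of the algebraic closure of $F$ is a multiple of $p$. At a point other than $0$ and $1$ that order lies between $-d$ and $d$, so it is zero. Thus $h(x)/h(X)$ has no zeros or poles, and is constant. By Equation~\eqref{eq:R},
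\[
R=(1-x^{-1})^M\qquad\text{and}\qquad h(1-x)=(-1)^Mh(x).
\]
If $q$ is the largest power of $p$ dividing $M$, then $R-1$ has degree exactly $-q$. Consequently
\[
q\ge\ell_2\ge\ell/2\ge M/2,
\]
which leaves two possibilities.
\begin{itemize}
\item[(A)] $M=2q$. Then $\ell=2q$, so $m=d=0$ and $B_1$ is a scalar multiple of $x^{-2q}X^{p-1}$.
\item[(B)] $M=q$. Then $h(1-x)=-h(x)$, so $d$ is odd and $\ell>q$.
\end{itemize}
It remains to show that $\ell\le q+p$ in case (B).

\subsection{A recurrence for the first constituent}
Write $X^bh(x)=\sum_v\varphi_vx^v$, so that $\varphi_v=\beta_{t_1-v}$, and put $\gamma=(a_2-t_1+1)/2\in F$.

\begin{lemma}\label{lem:recurrence}
We have $v\varphi_v=(\gamma+v-1)\varphi_{v-1}$ for $0<v\le t_1-\ell_2-2$.
\end{lemma}

\begin{proof}
Let $s=a_2$, take $\ell_2+2\le i\le t_1$, and put $j=s-i$. Then $p<j<a_1-1$, so $\beta_j=\beta_{j+1}=0$. Apply Equation~\eqref{eq:jacobi} to the pairs $(i,j)$, $(i+1,j)$ and $(i,j+1)$. If $\beta_k\ne0$ then $k+p>t_1$, so a window starting at $k+p$ has no nonzero entry before $\beta_s$. With $\eta=(-1)^{j-p}$ we therefore get
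\begin{align*}
\beta_s\,c_{i,j}&=\eta\,\beta_s\,\beta_i,\\
\beta_{s+1}\,c_{i+1,j}&=\eta\,(\beta_{s+1}-j\beta_s)\,\beta_{i+1},\\
\beta_{s+1}\,c_{i,j+1}&=-\eta\,\bigl(\beta_{s+1}-(j+1)\beta_s\bigr)\,\beta_i.
\end{align*}
Setting $\gamma'=\beta_{s+1}/\beta_s$ and substituting in Equation~\eqref{eq:pascal}, we find
\[
(2\gamma'-j-1)\,\beta_i=(\gamma'-j)\,\beta_{i+1}.
\]
For $i=t_1$ this says that $\gamma'=\gamma$. For $i=t_1-v$ it is then the stated recurrence.
\end{proof}

Suppose that $\ell>q+p$ in case (B). Both sides are even, so $a_1\ge q+3\ge\ell_2+3$. Hence Lemma~\ref{lem:recurrence} holds for $0<v\le n+1$, where $n=t_1-a_1=b+d<p$. Since $\varphi_{n+1}=0\ne\varphi_n$, it gives $\gamma=-n$, and then $\varphi_v=(-1)^v\binom nv\varphi_0$ for $v\le n$. Thus $X^bh=\varphi_0X^{b+d}$, which is impossible because $d>0$ and $h(1)\ne0$. This proves Theorem~\ref{thm:length}.\qed

\section{Subalgebras of algebras of type $1$}\label{sec:2q}

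We need a criterion for embedding $L$ in an algebra of type $1$. Criteria of this kind, with a descending induction on the degree, appear in~\cite{CVL00}, \cite{Ugo} and~\cite[Proposition~6]{IMS}. The following form suffices here.

\begin{prop}\label{prop:embedding}
Suppose that $\beta_i=\alpha_i+\dots+\alpha_{i+p-1}$ for $i\ge p$, where $\alpha_j=0$ for $j<2p$, and where the indices of any two nonzero $\alpha_j$ differ by $p$ or by at least $2p-1$. Then $L$ is a graded subalgebra of an uncovered algebra of type $1$.
\end{prop}

\begin{proof}
Let operators act on the right on the ideal $V=\bigoplus_{i\ge p}L_i$, with $\ad v$ denoting $w\mapsto[w,v]$. Put $Z=\ad z$, define $Y$ by $e_iY=\alpha_ie_{i+1}$, and set $Y_1=Y$ and $Y_{j+1}=[Y_j,Z]$. Then
\[
Y_p=\sum_{k=0}^{p-1}Z^kYZ^{p-1-k}=\ad e_p,
\]
so $Y_j=\ad e_j$ for $j\ge p$.

By hypothesis $YZ^kY=0$ for $k\le2p-3$, except possibly for $k=p-1$. Hence, if $u+u'\le p-2$, the product of $Y_p$ and $Z^uYZ^{u'}$ in either order equals $Z^uYZ^{p-1}YZ^{u'}$. For $j<p$ the operator $Y_j$ is a linear combination of such words $Z^uYZ^{u'}$. It follows that $[Y_p,Y_j]=0$, $[Y_j,Y]=0$ and $e_pY_j=0$.

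We claim that $Y_j$ is a derivation of $V$, which means $[\ad v,Y_j]=\ad(vY_j)$ for all $v\in V$. This is clear for $j=p$, so let $j<p$ and assume it for $Y_{j+1}$. The equation holds for $v=e_p$, where both sides vanish. If it holds for $v$, then
\begin{align*}
[\ad(vZ),Y_j]&=[[\ad v,Y_j],Z]-[\ad v,Y_{j+1}]\\
&=\ad(vY_jZ-vY_{j+1})=\ad(vZY_j),
\end{align*}
so it holds for $vZ$. This proves the claim.

In particular $[Y_j,Y]=\alpha_jY_{j+1}$ for $j\ge p$. Thus $Z$ and the $Y_j$ span the Lie algebra $N$ generated by $Y$ and $Z$. No $Y_j$ vanishes, because $e_pY_j=-\beta_je_{p+j}$ is nonzero for infinitely many $j$. Also $Y$ and $Z$ are independent, since $e_pY=0$. So $N$ is an uncovered algebra of type $1$, and $\ad$ embeds $L$ in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2q}]
Here $\ell>4p$. In case (B) the length $\ell$ lies strictly between a power of $p$ and its double, so we are in case (A). All constituents have length at least $q\ge3p$. Put $T_r=a_r+p-1$, and recall that $X^{p-1}=1+x+\dots+x^{p-1}$. By Proposition~\ref{prop:embedding} it suffices to show that each $B_r$ is a scalar multiple of $x^{-T_r}X^{p-1}$. This holds for $r=1$, so let $r>1$ and assume it for the earlier constituents. Write
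\[
B_r=x^{-T_r}(\lambda X^{p-1}+\rho),\qquad \deg\rho<p-1.
\]
The power series $\rho/X^{p-1}=\rho X/(1-x^p)=\sum_{k\ge0}w_kx^k$ satisfies $w_{k+p}=w_k$.

Take $j=a_1=2q-p+1$, so that $X^j=(1-x^q)^2/X^{p-1}$. Let $i=T_r-k$, where $q<k\le2q-p$, and suppose $\beta_i=0$. We have $T_r<i+j<a_{r+1}$, so $\beta_{i+j}=0$ as well, and Equation~\eqref{eq:jacobi} gives $[x^{-i}]X^jB=0$.

Later constituents do not contribute to this coefficient. An earlier constituent contributes through a multiple of $x^{-T}(1-x^q)^2$, where $T\le T_r-q$ is its final index. This has no term in $x^{-i}$, because $i>T-q$ and $\beta_i=0\ne\beta_T$. So only $B_r$ contributes, and $0=w_k-2w_{k-q}=-w_k$.

There are $q-p\ge2p$ consecutive values of $k$ in our range. The condition $\beta_i=0$ excludes at most $p$ consecutive ones, coming from $B_{r-1}$. The others meet every class modulo $p$, whence $\rho=0$.
\end{proof}

\section{Algebras with $q<\ell\le q+p$}\label{sec:rest}

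We now assume $\ell>4p$ and case (B), keeping the notation of Section~\ref{sec:length}. Thus $t_1=q+m$ with $1\le m\le p-1$. We scale $e_p$ so that $h(0)=1$, whence $h(1)=-1$ and $\beta_{q+m}=1$. Since $q>3p$ is a power of $p$, we have $q\ge6p-5$.

\subsection{Consecutive constituents}
Equation~\eqref{eq:jacobi} with $j=q+m$ becomes
\begin{equation}\label{eq:K}
\beta_{i+q+m}\,c_{i,q+m}-\beta_i\,c_{i+p,q+m}
=\sum_{v=0}^m(-1)^v\binom mv(\beta_{i+v}-\beta_{i+q+v}).
\end{equation}
Put $t_0=p-1$, so that $t_1\le t_0+q$. Lemma~\ref{lem:half} shows that $a_{r+1}>t_r+p$ for all $r\ge0$.

\begin{lemma}\label{lem:positions}
For $r\ge1$ we have
\[
a_{r+1}\le a_r+q,\qquad t_{r+1}\le t_r+q,\qquad a_{r+1}\ge t_{r-1}+q+p.
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:K} with $i=a_r-m$ shows that $\beta_k\ne0$ for some $k$ with $a_r+q-m\le k\le a_r+q$. This entry lies in the $(r+1)$th constituent, because $a_{r+2}-a_r\ge\ell>q$. Hence $q-2p+2\le\ell_{r+1}\le q$. Together with $q\ge6p-5$, and with $a_1\ge q-p+2$ when $r=1$, this yields the first and third inequalities. If the second failed, Equation~\eqref{eq:K} with $i=t_{r+1}-q$ would read $0=-\beta_{t_{r+1}}$.
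\end{proof}

Put $\varepsilon_{r+1}=t_r+q-t_{r+1}\ge0$.

\begin{lemma}\label{lem:relations}
For each $r$ we have $B_r=x^{-t_r}X^bg_r$, where $g_r$ is a polynomial of degree at most $m$ with $g_r(0)\ne0$. Setting $\sigma_r=-g_r(1)$, for $r\ge1$ we have
\begin{gather}
x^{m+\varepsilon_{r+1}}g_{r+1}\equiv\sigma_{r+1}h\pmod{X^m},\label{eq:cong}\\
x^{\varepsilon_{r+1}}g_{r+1}\cdot(X^m-\sigma_rx^m)=g_r\cdot(X^m-\sigma_{r+1}).\label{eq:step}
\end{gather}
If $\varepsilon_{r+1}>0$ then Equation~\eqref{eq:cong} holds modulo $X^{m+1}$.
\end{lemma}

\begin{proof}
We have $g_1=h$ and $\sigma_1=1$. Put $t=t_r$ and $\psi=x^{t+q}B_{r+1}$. This is a polynomial of degree less than $q-p$, which we write as $\sum_n\psi_nX^n$. Let $j=q+p-1-v$ with $0\le v\le p-2$, allowing $v=p-1$ as well if $\varepsilon_{r+1}>0$. Then $t_{r+1}<t+j<a_{r+2}$, so $\beta_{t+j}=0$ and
\[
c_{t,j+p}=[x^{-t}]X^{j-q}(1-x^q)B=\beta_t-\beta_{t+q}.
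\]
Thus Equation~\eqref{eq:jacobi} gives $c_{t+p,j}=-\kappa\beta_j$, where $\kappa=1-\beta_{t+q}/\beta_t$.

By Lucas' theorem, $[x^{q-p}]X^k$ equals $1$ for $q-p\le k<q$ and $0$ for $q\le k<2q-p$. The window of $c_{t+p,j}$ meets only $B_{r+1}$, so
\[
c_{t+p,j}=[x^{q-p}]X^{q-1-v}\psi=\psi_0+\dots+\psi_v.
\]
This is the coefficient of $X^v$ in $\psi/x$, expanded as a power series in $X$. On the other hand, $\beta_j$ is the coefficient of $x^v$ in $H(x)=(xX)^bh(x)$. Hence $\psi/x\equiv-\kappa H(X)=\kappa H(x)$ modulo $X^{p-1}$, or modulo $X^p$ if $\varepsilon_{r+1}>0$.

In particular $X^b$ divides $\psi$, so $g_{r+1}$ is a polynomial, of degree $t_{r+1}-a_{r+1}-b\le m$. Dividing by $X^b$ and using $x^p\equiv1\pmod{X^p}$, we obtain Equation~\eqref{eq:cong} and its refinement with $\kappa$ in place of $\sigma_{r+1}$. Evaluation at $x=1$ shows that $\kappa=\sigma_{r+1}$.

Next consider Equation~\eqref{eq:K} for $t_{r-1}<i\le t_r$. By Lemma~\ref{lem:positions}, its nonzero entries $\beta_{i+v}$ belong to $B_r$, and its nonzero entries $\beta_{i+q+v}$ belong to $B_{r+1}$. Note that $[x^k]X^{q-1}g=g(1)$ for any polynomial $g$ with $\deg g\le k<q$.

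If $\beta_{i+q+m}\ne0$, then $a_{r+1}-q-m\le i\le a_r+b$, and the window of $c_{i,q+m}$ meets only $B_r$. Therefore
\[
c_{i,q+m}=[x^{t_r-i}]X^{q-1}g_r=-\sigma_r.
\]
If $\beta_i\ne0$, then $a_r\le i\le t_r$, and the window of $c_{i+p,q+m}$ meets only $B_{r+1}$. Therefore
\[
c_{i+p,q+m}=[x^{t_{r+1}-i-p}]X^{q-1}g_{r+1}=-\sigma_{r+1}.
\]
So the coefficients of $x^{-i}$ on the two sides of
\[
-\sigma_rx^{q+m}B_{r+1}+\sigma_{r+1}B_r=X^m(B_r-x^qB_{r+1})
\]
agree for $t_{r-1}<i\le t_r$. By Lemma~\ref{lem:positions} neither side has any other terms, and Equation~\eqref{eq:step} follows.
\end{proof}

Comparing orders at $x=0$ in Equation~\eqref{eq:step} shows that $\varepsilon_{r+1}=1$ if $\sigma_{r+1}=1$, and $\varepsilon_{r+1}=0$ otherwise. Also, Equations~\eqref{eq:cong} and~\eqref{eq:step} show that
\begin{equation}\label{eq:zero}
\sigma_{r+1}=0\quad\Longrightarrow\quad g_r=\lambda(X^m-\sigma_rx^m)\ \text{ for some }\lambda\in F^*.
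\end{equation}

\subsection{Solving the recurrence}

\begin{prop}\label{prop:solution}
We have $h=X^m-x^m$. For each $r\ge2$, either $\sigma_r=0$, or $m=p-1$ and $\sigma_r=1$.
\end{prop}

We will use the identity
\begin{equation}\label{eq:id}
X^{p-1}-1=x(X^{p-1}-x^{p-1}).
\end{equation}

\begin{proof}[Proof for $m>1$]
Suppose that $r\ge2$ and $\sigma_r\ne0$. It suffices to prove
\begin{equation}\label{eq:goal}
x^{m+\varepsilon_r}\equiv1\pmod{X^m},
\end{equation}
since differentiating at $x=1$ then gives $m+\varepsilon_r=p$, that is, $m=p-1$ and $\sigma_r=1$.

If $\sigma_{r+1}\ne0$, then reducing Equation~\eqref{eq:step} modulo $X^m$ and using Equation~\eqref{eq:cong} gives $g_r\equiv\sigma_rh$. Now Equation~\eqref{eq:cong} for $g_r$ yields Equation~\eqref{eq:goal}.

If $\sigma_{r+1}=0$, and if we know that $h=X^m-x^m$, then Equations~\eqref{eq:zero} and~\eqref{eq:cong} give $\lambda x^{m+\varepsilon_r}\equiv1$. Evaluating at $1$ we get $\lambda=1$, and so Equation~\eqref{eq:goal} holds again.

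It remains to determine $h$, and because $h(0)=1$ it is enough to do so up to a scalar. If $\sigma_2=0$, use Equation~\eqref{eq:zero}.

Suppose $\sigma_2\ne0=\sigma_3$, and put $f=x^{\varepsilon_2}g_2$. Equation~\eqref{eq:step} says that $f=(X^m-\sigma_2)K$, where $K=h/(X^m-x^m)$ is invariant under $x\mapsto1-x$. Hence $h=f(x)-f(1-x)$. By Equation~\eqref{eq:zero}, $f$ is a scalar multiple of $X^m-\sigma_2x^m$ or of $x(X^m-x^m)$. In both cases $h$ is a scalar multiple of $X^m-x^m$.

Finally, suppose $\sigma_2\sigma_3\ne0$. We have already shown that then $m=p-1$ and $\sigma_2=1$. Equations~\eqref{eq:step} and~\eqref{eq:id} give $g_2=h$, so $\ell_2=q-1$. As $d$ is odd and $\ell=q+2m-d\le q+p$, we have $d=p-2$, whence $a_1=q+1$ and $a_2=2q$. Lemma~\ref{lem:recurrence} now applies with $\gamma=1$ for $v\le p-2$. It gives $h=1+x+\dots+x^{p-2}=X^{p-1}-x^{p-1}$.
\end{proof}

\begin{proof}[Proof for $m=1$]
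Here $h=X-x$, because $d=1$, $h(0)=1$ and $h(1)=-1$. Put $f_j=x^{\varepsilon_2+\dots+\varepsilon_j}g_j$, so that
\begin{equation}\label{eq:f}
B=X^{p-2}\sum_{j\ge1}f_jx^{-jq-1},\qquad f_{j+1}\cdot(X-\sigma_jx)=f_j\cdot(X-\sigma_{j+1}).
\end{equation}
Suppose for a contradiction that $r\ge2$ is least with $\tau=\sigma_r\ne0$. Then $f_j=X$ for $1<j<r$, and $f_r=X-\tau$. We first show that
\begin{equation}\label{eq:tau}
f_{r+1}=(X-\tau)/(1+\tau)\qquad\text{and}\qquad\tau\ne1/2.
\end{equation}
Suppose $f_j=(X-\tau)/(1+n\tau)$, where $j=r+n$ and $0\le n\le p-2$. Then Equation~\eqref{eq:f} reads
\[
f_{j+1}\cdot\bigl((1+(n+1)\tau)X-\tau\bigr)=(X-\tau)(X-\sigma_{j+1}).
\]
If $1+(n+1)\tau\ne0$, the linear factor on the left is prime to $X-\tau$, and so $f_{j+1}=(X-\tau)/(1+(n+1)\tau)$. Otherwise $f_{j+1}$ has degree two.

The latter cannot happen when $\tau\ne1$. Indeed, then $f_j(0)\ne0$, so we would have $\varepsilon_{j+1}=1$ and $f_{j+1}=xg_{j+1}$. But Lemma~\ref{lem:relations} would give $x^2g_{j+1}\equiv h\equiv-x^2\pmod{X^2}$, and hence $g_{j+1}=-1$. Thus either $\tau=1$, or $1+n\tau\ne0$ for all $0<n<p$. Taking $n=1$ and $n=p-2$ proves Equation~\eqref{eq:tau}.

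By Equations~\eqref{eq:c} and~\eqref{eq:f}, for $i\ge q+2$ and $n\ge0$ we have
\[
c_{i,q+2+n}=[x^{-i}]X^nD,\qquad\text{where}\quad D=\sum_{j\ge2}(f_j-f_{j+1})x^{-jq-1}.
\]
Since $\deg f_{j+1}\le\deg f_j+1$, we have $\deg f_{r+2}\le2$ and
\begin{multline*}
D=\tau x^{-(r-1)q-1}+\frac{\tau(X-\tau)}{1+\tau}\,x^{-rq-1}\\
+(f_{r+1}-f_{r+2})\,x^{-(r+1)q-1}+O(x^{-(r+1)q-2}),
\end{multline*}
where the first term is absent if $r=2$.

If $r=2$, take $n=(q-1)/2$ and $i=q+2+n$. Then $c_{i,i}=0$ gives $[x^n]X^n(X-\tau)=0$. This means $\tau=n+1=1/2$, contrary to Equation~\eqref{eq:tau}.

If $r>2$, then for $i,j\ge q+2$ we have $c_{i,j}=0$ when $i+j<rq+3$, and $c_{i,j}=\pm\tau$ when $i+j=rq+3$. Since $c_{i,i}=0$, the integer $r$ is even, so $r\ge4$. With $k=rq/2+1$, the element $e_{rq+3}$ is a scalar multiple of $[e_{k+1},e_k]$. For $q+2\le j\le2q$ the element $e_j$ commutes with $e_k$ and $e_{k+1}$, and hence with $e_{rq+3}$. It follows inductively that $[x^{-i}]D=0$ for $rq+3\le i\le(r+1)q+1$. Thus $f_{r+2}=f_{r+1}$, and Equation~\eqref{eq:f} forces $\sigma_{r+1}=0$. However, $\sigma_{r+1}=\tau/(1+\tau)\ne0$.
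\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}
Now let $L$ be any algebra satisfying the hypothesis of Theorem~\ref{thm:classification}. Passing to a translate, we may assume $\beta_{p+1}=0$. If the sequence is zero, then $L$ is a graded subalgebra of the algebra of type $1$ with an abelian ideal of codimension one. Otherwise $[e_{a_1-1},e_{p+1}]=-\beta_{a_1}e_{\ell+1}$ is a nonzero element of $(L^2)^2$. As $L^{3p+3}=\bigoplus_{i\ge4p+2}L_i$, we conclude that $\ell>4p$. Case (A) is covered by Theorem~\ref{thm:2q}.

In case (B), Proposition~\ref{prop:solution} and Equations~\eqref{eq:step} and~\eqref{eq:id} give inductively $g_r=X^m-\sigma_rx^m$ for all $r$. If $m<p-1$, this says that
\[
B=X^{p-1}\sum_{r\ge1}x^{-rq-m}-x^{-q}X^{p-1-m}.
\]
Because $x^mX^{p-1-m}=\sum_{j<p}\binom jmx^j$, the sequence is that of Equation~\eqref{eq:E}, and $L$ belongs to $\mathcal E$.

If $m=p-1$, then each $B_r$ is a run of $p$ or $p-1$ entries equal to $1$, according as $\sigma_r=0$ or $1$. Each run is preceded by exactly $q-p$ zeros. Translating by $-1$, we obtain runs of $q-p$ entries equal to $-1$, starting at index $p+1$ and separated by $p$ or $p-1$ zeros. Cut these runs into blocks of length $p$. Set $\alpha_j=-1$ when $j$ is the last index of a block, and $\alpha_j=0$ otherwise. The first nonzero $\alpha_j$ is $\alpha_{2p}$, and successive ones are at distance $p$, $2p-1$ or $2p$. By Proposition~\ref{prop:embedding}, this translate is a graded subalgebra of an uncovered algebra of type $1$.\qed

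\end{document}
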